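\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\bb}{\overline{\beta}}
\newcommand{\pnp}{\mathsf{P}=\mathsf{NP}}

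\title{From Algorithms to Contracts: The Exact Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a packing problem has a $\rho$-approximation algorithm, and that a principal delegates the problem to an agent under a linear contract. How much of the factor $\rho$ survives? Doron-Arad, Shachnai, Shmerler and Talgam-Cohen showed that approximation schemes survive for four families of budget constraints. They asked for a black-box reduction, and asked which problems become harder under delegation.

We determine the worst-case loss exactly. For every $\rho\in(0,1)$ and every downward-closed constraint, we give a deterministic black-box reduction with an explicit trade-off between the agent's and the principal's approximation factors. No polynomial-time algorithm, black-box or not, improves on any point of this trade-off in general, unless $\pnp$. If both parties are to receive the same factor, the threshold is $\rho/(2-\rho)$ for $\rho\le 3/4$, and it is $1-(1+o(1))(\delta/4)^{2/3}$ as $\rho=1-\delta$ tends to $1$. So a lossless transformation is impossible, and yet every PTAS, EPTAS or FPTAS yields a contract scheme of the same kind. We also find the exact trade-off for arbitrary reward and cost functions.
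\end{abstract}

\section{Introduction}\label{sec:intro}

We compare two problems over the same combinatorial constraint. In both, $\cA$ is a set of $n$ actions and $\cF\subseteq 2^{\cA}$ is a nonempty, downward-closed family of feasible sets. For a vector $w$ we write $w(S)=\sum_{i\in S}w_i$.

\begin{problem}[Optimization]\label{prob:opt}
Given weights $w_i\ge0$, find $S\in\cF$ of maximum weight $w(S)$.
\end{problem}

\begin{problem}[Optimization under a contract]\label{prob:con}
Action $i$ brings a principal reward $p_i\ge0$ and costs an agent $c_i\ge 0$. The principal offers a share $\al\in[0,1]$ and recommends a set $S\in\cF$. The two utilities are
\[
u_a(S,\al)=\al p(S)-c(S),\qquad u_p(S,\al)=(1-\al)p(S).
\]
Let $U(\al)=\max_{T\in\cF}u_a(T,\al)$. The pair $(S,\al)$ is \emph{incentive compatible} (IC) if $u_a(S,\al)=U(\al)$. Find an IC pair that maximizes $u_p$. The maximum is denoted by $\OPT$.
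\end{problem}

Doron-Arad, Shachnai, Shmerler and Talgam-Cohen~\cite{DSST} showed that already for a knapsack constraint, an efficient algorithm must approximate both the agent's incentives and the principal's objective. We keep the two factors separate.

\begin{definition}
A pair $(S,\al)$ with $S\in\cF$ is an \emph{$(a,b)$-solution} if
\[
u_a(S,\al)\ge a\cdot U(\al)\qquad\text{and}\qquad u_p(S,\al)\ge b\cdot\OPT .
\]
An \emph{approximation scheme} for Problem~\ref{prob:con} returns a $(1-\eps,1-\eps)$-solution for any given $\eps>0$.
\end{definition}

The main result of~\cite{DSST} is a local-to-global framework that yields such schemes: an FPTAS for one budget, a PTAS for several budgets, and EPTASs for budgeted matroids and budgeted matchings. Each constraint requires its own local algorithm, obtained by redesigning a scheme for Problem~\ref{prob:opt} so that it handles two objectives. The general question posed there was left open.

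\begin{question}\label{q:main}
Given only a $\rho$-approximation algorithm for Problem~\ref{prob:opt}, for which $(a,b)$ can we compute an $(a,b)$-solution of Problem~\ref{prob:con}?
\end{question}

\paragraph{Overview of contribution.}
We answer Question~\ref{q:main} for every $\rho\in(0,1)$ by finding the boundary $b=\beta(\rho,a)$ of the achievable region. One black-box reduction comes arbitrarily close to each point of this boundary, for every constraint. Every point beyond the boundary is intractable for some class of constraints that has a $\rho$-approximation.

\subsection{Challenges and Impossibilities}

\paragraph{Challenge: an error that cannot be reduced.}
Running the algorithm with weights $\max\{\al p_i-c_i,0\}$ approximates the agent's utility. It says little about the reward of the returned set. The known remedy is to query a slightly larger share, which works if the error is small compared with $\OPT$ (see Section~\ref{sec:related}). Here the error can be $(1-\rho)U(\al)$, which may be much larger than $\OPT$.

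\paragraph{Challenge: incentives that cannot be verified.}
The principal knows $U(\al)$ only up to a factor of $\rho$. Lowering the share increases her utility, but it may make the recommended set much worse for the agent than a set she has not found.

\paragraph{No lossless transformation.}
The results of~\cite{DSST} suggest that a $\rho$-approximation might always yield a $(\rho-\eps,\rho-\eps)$-solution. We show that this is false for every $\rho<1$, unless $\pnp$. In fact, if the agent must keep the full factor $\rho$, the principal cannot be guaranteed any constant fraction of $\OPT$.

\subsection{Our Results}

For $\rho,\theta\in(0,1)$ let $K=(1-\rho)/(1-\theta)$, and let $M(\rho,\theta)$ be the value of the three-variable program
\begin{equation}\label{eq:M}
\begin{aligned}
\max_{s,r,\lambda}\quad & s+\lambda(r-s)\\
\text{subject to}\quad & \lambda\bigl(r-s-\theta s(1-1/r)\bigr)\le K(1-s),\\
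&0\le s\le 1\le r,\qquad 1-\rho\le\lambda\le1 .
\end{aligned}
\end{equation}
The feasible region is compact, so the maximum is attained. For $0<a<\rho$ define
\[
\beta(\rho,a)=\frac{\rho}{M(\rho,a/\rho)} .
\]
In computational statements, all inputs and parameters are rational.

\paragraph{The exact trade-off.}

\begin{theorem}[Reduction]\label{thm:alg}
Let $0<a<\rho<1$ and $\eps\in(0,1)$. Let $\cF$ be downward closed, and let $\alg$ be a $\rho$-approximation algorithm for Problem~\ref{prob:opt} on $\cF$. A deterministic algorithm that accesses $\cF$ only through $\alg$ computes a $\bigl((1-\eps)a,\,(1-\eps)\beta(\rho,a)\bigr)$-solution. Its running time and its number of calls are polynomial in the input size, $1/\eps$ and $\rho/(\rho-a)$.
\end{theorem}

\begin{theorem}[Impossibility]\label{thm:hard}
For every $\rho\in(0,1)$ there is a class $\cC_\rho$ of downward-closed families with the following properties.
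\begin{enumerate}
\item Feasibility is decidable in polynomial time, and Problem~\ref{prob:opt} has a deterministic polynomial-time $\rho$-approximation.
\item Fix constants $a,b>0$ such that $a\ge\rho$, or $a<\rho$ and $b>\beta(\rho,a)$. Unless $\pnp$, no polynomial-time algorithm computes $(a,b)$-solutions on $\cC_\rho$.
\end{enumerate}
\end{theorem}

For black-box reductions the impossibility is unconditional (Remark~\ref{rem:oracle}). Both ends of the trade-off have a simple form (Lemma~\ref{lem:M}(c)):
\[
\beta(\rho,a)=\rho\ \text{ if } a\le\rho\bigl(1-\sqrt{1-\rho}\bigr),
\qquad
\beta(\rho,a)=\frac{\rho-a}{1-\rho}\ \text{ if $a$ is close enough to $\rho$}.
\]

\paragraph{Equal guarantees.}
Let $\gamma(\rho)=\sup\{a\in(0,\rho):\beta(\rho,a)\ge a\}$. By the two theorems, $\gamma(\rho)$ is the threshold for the factor that can be promised to both parties at once. It is described by a maximization in one variable. Put
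\begin{equation}\label{eq:Mbar}
\Phi(t)=1+\Bigl(\frac{1-t}{1+t}\Bigr)^2\Bigl(\frac{K}{1-\theta t}-1\Bigr),
\qquad
\Mb(\rho,\theta)=\max_{t\in[0,1]}\Phi(t).
\end{equation}

\begin{theorem}\label{thm:gamma}
We have $\gamma(\rho)=\rho\theta_0$, where $\theta_0$ is the unique solution in $(0,1)$ of $\theta\,\Mb(\rho,\theta)=1$. In particular,
\[
\gamma(\rho)=\frac{\rho}{2-\rho}\ \text{ for }\rho\le\tfrac34,
\qquad
\gamma(1-\delta)=1-(1+o(1))\Bigl(\frac{\delta}{4}\Bigr)^{2/3}\ \text{ as }\delta\to0 .
\]
\end{theorem}

Thus for $k\ge4/3$, delegation turns a $1/k$-approximation into a $1/(2k-1)$-approximation. Near $\rho=1$, algorithmic error $\Theta(\eps^{3/2})$ is necessary and sufficient for contract error $\eps$. This gives a characterization of the constraints that admit contract schemes.

\begin{corollary}\label{cor:schemes}
On any class of downward-closed families, Problem~\ref{prob:con} has a PTAS, an EPTAS or an FPTAS if and only if Problem~\ref{prob:opt} has a scheme of the same kind.
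\end{corollary}

The corollary recovers the existence of all four single-agent schemes of~\cite{DSST}, though not their specific running times. Table~\ref{tab:apps} lists some new consequences.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Constraint & Contract guarantee in~\cite{DSST} & This paper\\
\midrule
Budgeted matching & randomized EPTAS & deterministic EPTAS, via~\cite{DKS}\\
Budgeted matroid intersection & -- & EPTAS, via~\cite{DKS}\\
Independent sets in planar graphs & -- & EPTAS, via~\cite{Baker}\\
Any with a $1/k$-approximation, $k\ge\frac43$ & -- & $1/(2k-1)-\eps$, tight in general\\
Any with a $\rho$-approximation & -- & $\gamma(\rho)-\eps$, tight in general\\
\bottomrule
\end{tabular}
\caption{Guarantees that hold for the agent and the principal simultaneously.}
\label{tab:apps}
\end{table}

\paragraph{Arbitrary rewards and costs.}
Now let $p$ and $c$ be arbitrary functions from $\cF$ to $\{0,\dots,Q\}$ that vanish on $\emptyset\in\cF$, where $\cF$ need not be downward closed. A \emph{$\rho$-response oracle} receives $\al\in[0,1]$. It returns a set $S\in\cF$ with $u_a(S,\al)\ge\rho U(\al)$, together with $p(S)$ and $c(S)$. Let $\bb(\rho,a)=\rho/\Mb(\rho,a/\rho)$.

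\begin{theorem}\label{thm:general}
Let $0<a<\rho<1$. With a $\rho$-response oracle, a $\bigl((1-\eps)a,(1-\eps)\bb(\rho,a)\bigr)$-solution can be computed in time polynomial in the input size, $\log Q$, $1/\eps$ and $\rho/(\rho-a)$. For constants $a$ and $b>\bb(\rho,a)$, there is no polynomial-time algorithm for $(a,b)$-solutions unless $\pnp$, even if $p$, $c$ and the oracle are computable in polynomial time.
\end{theorem}

By Theorem~\ref{thm:gamma}, the threshold for equal guarantees in this model is again $\gamma(\rho)$.

\subsection{Related Work}\label{sec:related}

\paragraph{Combinatorial contracts.}
The model with combinatorial actions is due to D\"utting, Ezra, Feldman and Kesselheim~\cite{DEFK21}. With \emph{exact} demand or best-response queries it has an FPTAS~\cite{DEFK21,DEFK25,DLL}. The closest work to ours is~\cite{DSST}, from which we take the model, the two-sided notion of approximation and Question~\ref{q:main}. Our analysis uses the upper-envelope view of linear contracts of D\"utting, Roughgarden and Talgam-Cohen~\cite{DRT19}. The same authors showed that approximately IC linear contracts extract a constant fraction of the welfare~\cite{DRT21}. Their notion of approximate IC is different, but the idea of converting incentive slack into revenue is also the basis of our reduction.

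\paragraph{Approximate responses.}
A black-box reduction for \emph{additive} errors and normalized rewards appears in~\cite[Appendix~A.5]{DSST}. Deng, Li and Liu~\cite{DLL} obtain principal utility $(1-\eps)\OPT-3\tau/\eps$ from responses with additive error $\tau$. Klimm, Lippke and Warode~\cite{KLW} give a scheme that uses responses of adjustable additive accuracy. All three arguments shift the share slightly. They give relative guarantees once the error is small compared with $\OPT$, so the FPTAS case of Corollary~\ref{cor:schemes} is close to them. They do not give a relative guarantee from an oracle with a fixed factor $\rho$.

\paragraph{Limits of reductions.}
Hiding good feasible solutions from a reduction is a familiar device in mechanism design; see Chawla, Immorlica and Lucier~\cite{CIL}. The use of list-decodable codes to turn oracle lower bounds into computational ones is due to Dobzinski and Vondr\'ak~\cite{DV}. We combine these ideas with the decoder of Guruswami and Sudan~\cite{GS}, and with Selman's argument that SAT is not P-selective unless $\pnp$~\cite{Selman}.

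\subsection{Organization}
Section~\ref{sec:prelim} collects facts about the program~\eqref{eq:M}, and Section~\ref{sec:overview} outlines the proofs. Theorems~\ref{thm:alg} and~\ref{thm:hard} are proved in Sections~\ref{sec:alg} and~\ref{sec:hard}. Section~\ref{sec:gamma} treats equal guarantees and approximation schemes, and Section~\ref{sec:general} treats arbitrary rewards and costs. Section~\ref{sec:disc} lists open problems. One calculation is deferred to Appendix~\ref{app:M}.

\section{Preliminaries}\label{sec:prelim}

Write $y^+=\max\{y,0\}$. When $\rho$ and $\theta$ are fixed we omit them from $M$ and $\Mb$. For $s\in[0,1]$ and $r>0$ let
\[
d_s(r)=r-s-\theta s\,(1-1/r)^+ .
\]
This function is continuous and strictly increasing in $r$, and $d_s(1)=1-s$. The first constraint of~\eqref{eq:M} reads $\lambda d_s(r)\le K(1-s)$.

For $t\in[0,1]$ define
\[
s_t=\frac{4t}{(1+t)^2},\qquad r_t=\frac{2}{1+t},\qquad \lambda_t=\frac{K(1-t)}{2(1-\theta t)} .
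\]
The map $t\mapsto s_t$ is a bijection of $[0,1]$. Direct substitution gives
\begin{gather}
1-s_t=\Bigl(\frac{1-t}{1+t}\Bigr)^2=(r_t-1)^2,\qquad r_t-s_t=\frac{2(1-t)}{(1+t)^2},\label{eq:id1}\\
\Phi(t)=s_t+\frac{K(1-s_t)}{1-\theta t}=s_t+\lambda_t(r_t-s_t).\label{eq:id2}
\end{gather}
The next lemma is proved in Appendix~\ref{app:M}.

\begin{lemma}\label{lem:M}
Let $t\in[0,1]$.
\begin{enumerate}
\item[(a)] For every positive $r\ge s_t$ we have $d_{s_t}(r)\ge(1-\theta t)(r-s_t)$, with equality at $r=r_t$.
\item[(b)] $\max\{1,K\}\le M\le\Mb$.
\item[(c)] If $K\le1-\theta$ then $M=\Mb=1$. If $K\ge4/(4-\theta)$ then $M=\Mb=K$.
\item[(d)] If $2(1-\theta)(1-\theta t)\le1-t$, or equivalently $\lambda_t\ge1-\rho$, then $\Phi(t)\le M$.
\end{enumerate}
\end{lemma}

\section{Overview of Techniques}\label{sec:overview}

\paragraph{Local phase.}
In~\cite{DSST}, the local phase approximates both utilities at a fixed share. Ours approximates only the agent's utility. It collects a \emph{pool} of sets that contains an almost $\rho$-approximate response to every share.

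\paragraph{Global phase.}
Let $\theta=a/\rho$. A pair is \emph{safe} if the agent receives at least a $\theta$ fraction of what the best pool set would give him. We return the safe pair that is best for the principal. A set is therefore typically offered at a lower share than the one at which it was found.

For the analysis, draw the agent's utility from each set as a line, as a function of the share that the principal retains. If no safe pair is very profitable, then every steep pool line must soon fall below $\theta$ times the upper envelope of the pool. This bounds the envelope in terms of itself. Since $\theta<1$, the bound is a contraction, and it confines the envelope below an explicit line near the optimal contract. The envelope also lies above roughly $\rho$ times the line of the optimal set. Comparing the two lines bounds $\OPT$.

\paragraph{Matching hardness.}
The extremal configuration consists of two visible lines, with slopes $-s$ and $-r$, and a hidden set. The line of the hidden set is their mixture with weights $1-\lambda$ and $\lambda$, scaled by $1/\rho$. These are the variables of~\eqref{eq:M}. We let the hidden set exist if a formula $\psi_1$ is satisfiable; then every safe visible pair earns too little. We let $1/\rho$ times each visible line exist if a formula $\psi_2$ is satisfiable; then every unsafe visible pair violates the agent's guarantee. An algorithm that beats $\beta$ therefore picks a satisfiable formula out of two, which suffices to solve SAT.

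\section{The Black-Box Reduction}\label{sec:alg}

\subsection{Local Phase: Building a Pool}

\begin{lemma}\label{lem:pool}
Let $p,c:\cF\to\{0,\dots,Q\}$ vanish on $\emptyset\in\cF$, and let $\eps'\in(0,1)$. Using $\mathrm{poly}(\log Q,\log(1/\rho),1/\eps')$ calls to a $\rho$-response oracle, one can compute a pool $\cP\subseteq\cF$ with $\emptyset\in\cP$ such that
\[
\max_{S\in\cP}u_a(S,\al)\ge(1-\eps')\rho\, U(\al)\qquad\text{for all }\al\in[0,1].
\]
\end{lemma}

\begin{proof}
The function $U$ is nondecreasing and $Q$-Lipschitz, and $U(0)=0$. We query only multiples of $1/G$, where $G=\lceil2Q^3/\eps'\rceil$, and we query each at most once. Let $A(\al)\in[\rho U(\al),U(\al)]$ be the utility of the answer at $\al$. The pool consists of $\emptyset$ and all answers. If $A(1)=0$ then $U\equiv0$ and we are done.

Otherwise, consider the levels $Q(1-\eps'/2)^i$ for $i=0,1,\dots$, down to the first one below $\rho Q^{-2}/2$. For each level $\ell\le A(1)$, use bisection to find adjacent grid points $\al_1<\al_2$ with $A(\al_1)<\ell\le A(\al_2)$. This does not require $A$ to be monotone. In one more bisection, find adjacent grid points with $A(\al_1)=0<A(\al_2)$.

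Let $\al_0=\min\{c(S)/p(S):p(S)>0\}$. For $\al\le\al_0$ the empty set is optimal.

Next let $\al\in I=(\al_0,\al_0+Q^{-2})$. Distinct fractions with denominators at most $Q$ differ by at least $Q^{-2}$. So the sets of positive utility at $\al$ are exactly those with $c(S)/p(S)=\al_0$, and their utility is $(\al-\al_0)p(S)$. Hence a $\rho$-approximate response at one point of $I$ is $\rho$-approximate on all of $I$. The last bisection provides one, because it ends with $\al_0<\al_2\le\al_0+1/G$.

Finally let $\al\ge\al_0+Q^{-2}$, so that $U(\al)\ge Q^{-2}$. The largest grid point $\al'\le\al$ has $U(\al')\ge U(\al)-Q/G\ge(1-\eps'/2)U(\al)$. Choose a level $\ell$ with $(1-\eps'/2)\rho U(\al')\le\ell\le\rho U(\al')$. Then $\ell\le A(1)$, and the bisection for $\ell$ ends with $\rho U(\al_1)\le A(\al_1)<\ell\le\rho U(\al')$. Thus $\al_1<\al'$, and so $\al_2\le\al$. At $\al$, the set returned at $\al_2$ has utility at least $\ell\ge(1-\eps')\rho U(\al)$.
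\end{proof}

\subsection{Global Phase: The Best Safe Pair}

Discard the actions with $p_i=0$, which changes neither $U$ nor $\OPT$. Scale $p$ and $c$ to integers, and number the actions so that $c_i/p_i$ is nondecreasing. Let $\cF_j$ consist of the feasible subsets of $\{1,\dots,j\}$. We obtain a $\rho$-response oracle for $\cF_j$ as follows: run $\alg$ with weight $(\al p_i-c_i)^+$ for $i\le j$ and weight $0$ for $i>j$, and delete the zero-weight actions from its output.

\begin{algorithm}[ht]
\caption{From an approximation algorithm to a contract}\label{alg:main}
\begin{algorithmic}[1]
\State Set $\theta\gets a/\rho$ and $\eps'\gets\eps(1-\theta)^2/2$.
\State Apply Lemma~\ref{lem:pool} to each $\cF_j$. Let $\cP$ consist of $\emptyset$ and all sets in the resulting pools.
\State Call $(S,\al)\in\cP\times[0,1]$ \emph{safe} if $u_a(S,\al)\ge\theta\, u_a(T,\al)$ for all $T\in\cP$.
\State \Return a safe pair that maximizes $u_p(S,\al)$.
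\end{algorithmic}
\end{algorithm}

For a fixed set $S$, the safe shares form a closed, possibly empty, interval described by $|\cP|$ linear inequalities. Its left endpoint is best for the principal. The pair $(\emptyset,0)$ is always safe. So Algorithm~\ref{alg:main} is well defined and runs in the time claimed in Theorem~\ref{thm:alg}.

Put $\rho'=(1-\eps')\rho$. Every safe pair satisfies
\begin{equation}\label{eq:IC}
u_a(S,\al)\ge\theta\rho'\,U(\al)\ge(1-\eps)a\,U(\al).
\end{equation}

\subsection{Bounding the Principal's Utility}

Let $\Pi$ be the principal's utility from the output, and let $(S^*,\al^*)$ be an optimal IC pair. We may assume $\OPT>0$. Then $\al^*<1$ and $U(1)\ge\OPT>0$. The best pool set at $\al=1$ has positive utility, so it remains safe slightly below $1$. Hence $\Pi>0$.

We change coordinates. For $x\ge0$ and a set $S$ let
\[
L_S(x)=\frac{u_a\bigl(S,\,1-(1-\al^*)x\bigr)}{\Pi},\qquad
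r_S=\frac{(1-\al^*)p(S)}{\Pi},\qquad
E(x)=\max_{S\in\cP}L_S(x).
\]
The line $L_S$ has slope $-r_S$. Shares in $[0,1]$ correspond to $x\in[0,X]$, where $X=1/(1-\al^*)$, and $\al^*$ corresponds to $x=1$. The principal's utility from $S$ at $x$ is $\Pi r_Sx$. In particular $r_{S^*}=\OPT/\Pi$, and this is the quantity we must bound. The envelope $E$ is continuous, nonnegative and nonincreasing. For $x\ge X$ all lines are nonpositive. By the definition of $\Pi$,
\begin{equation}\label{eq:safe}
S\in\cP,\quad x\in[0,X],\quad L_S(x)\ge\theta E(x)\qquad\Longrightarrow\qquad r_Sx\le1 .
\end{equation}

\begin{claim}\label{cl:line}
If $S\in\cP$ and $r_S>0$, then $L_S(x)\le1-r_Sx+\theta E(1/r_S)$ for all $x\ge 0$.
\end{claim}

\begin{proof}
Both sides have slope $-r_S$, so it suffices to show $L_S(1/r_S)\le\theta E(1/r_S)$. If this fails, then $L_S(1/r_S)>0$ and hence $1/r_S<X$. By continuity, some $x$ slightly larger than $1/r_S$ then contradicts~\eqref{eq:safe}.
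\end{proof}

Applying the claim to a set that attains $E(0)>0$ gives $E(0)\le1+\theta E(0)$. Therefore
\[
v:=E(1)\le\frac1{1-\theta},\qquad s:=1-(1-\theta)v\in[0,1].
\]
Note that $1+\theta v=v+s$ and $(1-\rho)v=K(1-s)$. Let $t\in[0,1]$ be such that $s=s_t$.

\begin{lemma}\label{lem:env}
For all $x\in[\theta t,1]$ we have $E(x)\le v+s(1-x)$. Moreover, every $S\in\cP$ with $0<r_S\le r_t$ satisfies $L_S(1)\le v-d_s(r_S)$.
\end{lemma}

\begin{proof}
Let $\Delta\ge0$ be the maximum of $E(x)-v-s(1-x)$ on $[\theta t,1]$. Since $E$ is nonincreasing, $E(z)\le v+s(1-z)^++\Delta$ for all $z\ge\theta t$. So if $S\in\cP$, $r_S>0$ and $1/r_S\ge\theta t$, then Claim~\ref{cl:line} gives
\begin{equation}\label{eq:deficit}
L_S(1)\le1-r_S+\theta\bigl(v+s(1-1/r_S)^++\Delta\bigr)=v-d_s(r_S)+\theta\Delta .
\end{equation}

Let $\Delta$ be attained at $x$, let $S\in\cP$ attain $E(x)$, and write $r=r_S$. If $r\le s$, then $E(x)=L_S(1)+r(1-x)\le v+s(1-x)$, so $\Delta=0$. If $r>s$, then~\eqref{eq:safe} gives $1/r\ge x\ge\theta t$. By~\eqref{eq:deficit} and Lemma~\ref{lem:M}(a),
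\[
\Delta=L_S(1)-v+(r-s)(1-x)\le\theta\Delta-d_s(r)+(r-s)(1-\theta t)\le\theta\Delta .
\]
Again $\Delta=0$. The second statement now follows from~\eqref{eq:deficit}, because $1/r_t=(1+t)/2\ge\theta t$.
\end{proof}

Lemma~\ref{lem:env} is enough for the bound $\Mb$. To obtain $M$, we restrict attention to sets that give the agent nonnegative utility at $\al^*$.

\begin{lemma}\label{lem:mu}
There is $\mu\in[1-\theta,1]$ such that
\begin{enumerate}
\item[(i)] $L_S(1-\mu)\le v+s\mu$ for every $S\in\cP$ with $L_S(1)\ge0$, and
\item[(ii)] $s+(1-\rho)v/\mu\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1: $d_s(r_t)\le v$.} Take $\mu=1-\theta t$. Then (i) follows from Lemma~\ref{lem:env}, and by~\eqref{eq:id2} the left side of (ii) is $\Phi(t)$. If $t=1$ then $\Phi(t)=1\le M$. Otherwise, by Lemma~\ref{lem:M}(a) and~\eqref{eq:id1}, the case assumption reads
\[
\frac{2(1-t)(1-\theta t)}{(1+t)^2}\le\frac{(1-t)^2}{(1-\theta)(1+t)^2}.
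\]
This is the hypothesis of Lemma~\ref{lem:M}(d), so $\Phi(t)\le M$.

\emph{Case 2: $d_s(r_t)>v$.} Here $s<1$, since $s=1$ gives $d_s(r_t)=0=v$. As $d_s(1)=(1-\theta)v\le v$, there is $\bar r\in[1,r_t)$ with $d_s(\bar r)=v$. Take $\mu=v/(\bar r-s)$.

The ratio $d_s(r)/(r-s)$ is nonincreasing on $(s,r_t]$. Indeed, it equals $1$ on $(s,1]$. On $[1,r_t]$ it equals $1-\theta s\frac{r-1}{r(r-s)}$, and the derivative of this fraction has the sign of $(1-s)-(r-1)^2$, which is nonnegative by~\eqref{eq:id1}. The ratio is $\mu$ at $\bar r$ and $1-\theta t$ at $r_t$. Hence $\mu\in[1-\theta,1]$, and
\begin{equation}\label{eq:chord}
d_s(r)\ge\mu(r-s)\qquad\text{for }s<r\le\bar r .
\end{equation}

Let $S\in\cP$ have $L_S(1)\ge0$, and write $r=r_S$. We first show that $r\le\bar r$. If $\bar r<r\le r_t$, then Lemma~\ref{lem:env} gives $L_S(1)\le v-d_s(r)<0$. If $r>r_t$, the same lemma gives
\[
L_S(1)=L_S(\theta t)-r(1-\theta t)\le v-(r-s)(1-\theta t)<v-d_s(r_t)<0 .
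\]
Both are contradictions. Now (i) is the inequality $L_S(1)\le v-\mu(r-s)$. For $r\le s$ it follows from $L_S(1)\le v$. For $s<r\le\bar r$ it follows from Lemma~\ref{lem:env} and~\eqref{eq:chord}.

The left side of (ii) equals $s+(1-\rho)(\bar r-s)$. This is the value of the triple $(s,\bar r,1-\rho)$ in~\eqref{eq:M}. The triple is feasible because $(1-\rho)d_s(\bar r)=(1-\rho)v=K(1-s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The agent's guarantee is~\eqref{eq:IC}. Let $j$ be the last action of $S^*$. Since $\cF$ is downward closed and $S^*$ is a best response, $c_j/p_j\le\al^*$. So every $S\in\cF_j$ has $L_S(1)\ge0$. Also $S^*\in\cF_j$, and $L_{S^*}(1)\ge v$ because $(S^*,\al^*)$ is IC.

Take $\mu$ from Lemma~\ref{lem:mu}. The pool of $\cF_j$ contains a set $S$ with
\[
v+s\mu\ \ge\ L_S(1-\mu)\ \ge\ \rho' L_{S^*}(1-\mu)\ \ge\ \rho'(v+r_{S^*}\mu).
\]
Since $v/\mu\le(1-\theta)^{-2}$ and $M\ge1$, it follows that
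\begin{equation}\label{eq:final}
\rho' r_{S^*}\le s+\frac{(1-\rho')v}{\mu}\le M+\frac{\eps'}{(1-\theta)^2}\le\Bigl(1+\frac\eps2\Bigr)M .
\end{equation}
Therefore $\Pi/\OPT=1/r_{S^*}\ge\frac{1-\eps/2}{1+\eps/2}\cdot\frac\rho M\ge(1-\eps)\beta(\rho,a)$.
\end{proof}

\begin{remark}
In~\cite{DSST} the share lies in the open interval $(0,1)$. This makes no difference. If Algorithm~\ref{alg:main} returns $\al=0$, its set has the largest reward among the zero-cost pool sets, so it remains safe for all small $\al>0$. If it returns $\al=1$, then $U\equiv0$ and $(\emptyset,1/2)$ is optimal.
\end{remark}

\section{Hardness of Improving the Trade-off}\label{sec:hard}

We first define the class $\cC_\rho$, which does not depend on $a$ or $b$. We then choose rewards and costs from a near-optimal solution of~\eqref{eq:M}.

\subsection{The Constraint}

A member of $\cC_\rho$ is specified by the following data:
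\begin{itemize}
\item two CNF formulas $\psi_1,\psi_2$ on $k\ge1$ variables;
\item positive integers $\tau,N,e$ such that $N/\rho$ is an integer, $e\le N$, and $e^2\ge k(\tau+1)N$;
\item a prime field $\FF$, disjoint sets $Z_1,\dots,Z_\tau\subseteq\FF$, and a set $Z^*\subseteq\bigcup_jZ_j$, where each of these $\tau+1$ sets has size $N/\rho$.
\end{itemize}
The actions of \emph{type $j$} are the points of $Z_j\times\FF$, and all actions are listed in the input. For $\sigma\in\{0,1\}^k$ let $P_\sigma(z)=\sum_{i=1}^k\sigma_iz^{i-1}$, and let $\Gamma_\sigma(Z)=\{(z,P_\sigma(z)):z\in Z\}$.

A set is \emph{public} if it is a disjoint union $S_0\cup R$, where $S_0$ consists of at most $N$ actions of one type and $|R|\le e$. The feasible sets are:
\begin{enumerate}
\item the public sets;
\item the subsets of $\Gamma_\sigma(Z^*)$, for each $\sigma$ that satisfies $\psi_1$;
\item the subsets of $\Gamma_\sigma(Z_j)$, for each type $j$ and each $\sigma$ that satisfies $\psi_2$.
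\end{enumerate}
This family is downward closed. We use the following result.

\begin{prop}[Guruswami and Sudan~\cite{GS}]\label{prop:GS}
Given $k\ge 1$ and a set $D\subseteq\FF^2$, whose points may share first coordinates, one can list all polynomials of degree at most $k$ whose graphs contain more than $\sqrt{k|D|}$ points of $D$, in deterministic time polynomial in $k$, $|D|$ and $|\FF|$.
\end{prop}

\begin{lemma}\label{lem:class}
On $\cC_\rho$, each of the following can be done in deterministic polynomial time: testing feasibility; computing a satisfying assignment of $\psi_1$ or $\psi_2$ from any feasible non-public set; and finding a $\rho$-approximation for Problem~\ref{prob:opt}.
\end{lemma}

\begin{proof}
Public sets are recognized by counting. A non-public set has more than $e\ge k$ points, so it lies on the graph of at most one $P_\sigma$, and interpolation finds this $\sigma$. This proves the first two statements.

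Let $w\ge0$ be given. A heaviest public set can be found directly. For each type $j$ and each $i\le e$, take the (at most) $i$ heaviest actions of other types and the $N+e-i$ heaviest actions of type $j$. Let $W$ be the largest weight obtained.

Let $R$ consist of the $e$ heaviest actions overall. Let $B_j$ consist of the $N$ heaviest actions of type $j$ outside $R$; each type has at least $2N$ actions, so $B_j$ exists. Put $D=R\cup\bigcup_jB_j$. Then $\sqrt{k|D|}\le e$, so Proposition~\ref{prop:GS} finds every $\sigma$ for which the graph of $P_\sigma$ meets $D$ in more than $e$ points. For each such $\sigma$, we examine those of the sets $\Gamma_\sigma(Z^*),\Gamma_\sigma(Z_1),\dots,\Gamma_\sigma(Z_\tau)$ that are feasible. We return the heaviest among the examined sets and the heaviest public set.

Let $\Gamma$ be a feasible set of the form $\Gamma_\sigma(Z^*)$ or $\Gamma_\sigma(Z_j)$ that was not examined. Then $|\Gamma\cap D|\le e$, so $w(\Gamma\cap D)\le w(R)$. An action of type $j$ outside $D$ weighs at most $w(B_j)/N$. Since $|\Gamma|=N/\rho$ and each $R\cup B_j$ is public,
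\[
w(\Gamma)\le w(R)+\frac1\rho\max_jw(B_j)\le\frac W\rho .\qedhere
\]
\end{proof}

\subsection{The Utility Lines}\label{sec:lines}

Fix $0<a<\rho$ and $b>\beta(\rho,a)$. Put $\theta=a/\rho$ and $H=1/(1-\theta)$. All quantities in this subsection are constants that depend only on $\rho$, $a$ and $b$.

Choose a rational feasible triple $(s,r,\lambda)$ of~\eqref{eq:M} with
\[
s>0\qquad\text{and}\qquad m:=s+\lambda(r-s)>\rho/b .
\]
Such a triple exists because $M>\rho/b$. If $M=1$, take $(1,1,1)$. If $M>1$, an optimal triple has $r>1$. Decreasing $r$ slightly makes the first constraint strict, and a small perturbation then makes the triple rational with $s>0$.

Let $v=(1-s)/(1-\theta)$ and define
\[
L_1(x)=v+s(1-x),\qquad L_2(x)=v-d_s(r)+r(1-x),\qquad
L^*=\frac{(1-\lambda)L_1+\lambda L_2}{\rho}.
\]
The first constraint of~\eqref{eq:M} says that $\lambda d_s(r)\le(1-\rho)v$, so $L^*(1)\ge v$. The slope of $L^*$ is $-m/\rho<-s$. Hence $L^*(x)>L_1(x)>v$ for $x<1$. We also have $L^*(x)>L_2(x)$ for $x<1$ close to $1$. Indeed, either $d_s(r)>0$ and $L_2(1)<v$, or $r=s=1$ and $L_2=L_1$. So we can fix rationals $x^\circ\in(0,1)$ and then $\eta\in(0,\theta)$ such that
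\begin{equation}\label{eq:xcirc}
L^*(x^\circ)>\max\{L_1(x^\circ),L_2(x^\circ),v\},\qquad b\,x^\circ m/\rho>1+4\eta H^2 .
\end{equation}

Next we add lines that keep the envelope nearly flat for $x>1$ without creating profitable contracts. For $i=0,\dots,J$ let
\[
T_i(x)=h_i\Bigl(1-\frac{x}{X_i}\Bigr),\qquad h_i=(1-\eta)^iv,\qquad X_i=\frac{H}{s\,\eta^{\,i+1}},
\]
where $J$ is the first index with $h_J\le1$. Put $X=X_J$. Call $L_1,L_2,T_0,\dots,T_J$ the \emph{visible lines}, and in this section let $E$ denote their upper envelope on $[0,X]$.

We have $v\le H$, $L_1(0)=v+s=1+\theta v\le H$, and $L_2(0)=1+\theta v+\theta s(1-1/r)\le1+\theta H=H$. Thus $0\le E\le H$ on $[0,X]$. Every visible line is nonpositive at $X$, because $X\ge H/s$. By~\eqref{eq:xcirc}, $L^*(x^\circ)>E(x^\circ)$.

\begin{lemma}\label{lem:lines}
If $L$ is a visible line, $x\in[0,X]$ and $L(x)\ge(\theta-\eta)E(x)$, then $L(0)-L(x)\le1+3\eta H^2$.
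\end{lemma}

\begin{proof}
The hypothesis gives $L(x)\ge0$ and $L(x)\ge\theta E(x)-\eta H$.

If $L=L_1$, then $x\le H/s=\eta X_0$, so $E(x)\ge T_0(x)\ge(1-\eta)v$. Hence $L(0)-L(x)\le v+s-\theta v+2\eta H=1+2\eta H$.

If $L=L_2$, note that $L_2-\theta L_1$ vanishes at $1/r$ and has slope $-(r-\theta s)$. Since $E\ge L_1$, we get $(r-\theta s)(x-1/r)\le\eta H$. As $r-\theta s\ge r/H$, it follows that $L(0)-L(x)=rx\le1+\eta H^2$.

If $L=T_i$ with $i<J$, then $x\le X_i$, so $E(x)\ge T_{i+1}(X_i)=(1-\eta)^2h_i$. Hence $L(0)-L(x)\le(1-\theta)h_i+3\eta H\le1+3\eta H$.

If $L=T_J$, then $L(0)-L(x)\le h_J\le1$.
\end{proof}

We identify $x\in[0,X]$ with the share $\al=1-x/X$. To a nonincreasing line $L$ with $L(X)\le0$ we associate the reward $L(0)-L(X)$ and the cost $-L(X)$. Both are nonnegative. With this reward and cost, the agent's utility at $x$ is $L(x)$, and the principal's utility is $L(0)-L(x)$.

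\subsection{Selecting a Satisfiable Formula}

Given formulas $\psi_1,\psi_2$ on $k$ variables, we build an instance in $\cC_\rho$. There is one type for each visible line, and types $1$ and $2$ belong to $L_1$ and $L_2$. An action whose type belongs to $L$ receives the reward and cost of the line $L/N$. The set $Z^*$ has $(1-\lambda)N/\rho$ elements in $Z_1$ and $\lambda N/\rho$ elements in $Z_2$. Thus $\Gamma_\sigma(Z^*)$ has the line $L^*$, and $\Gamma_\sigma(Z_j)$ has $1/\rho$ times the line of type $j$.

Let $e=\zeta N$, where the rational constant $\zeta\in(0,\eta]$ satisfies
\begin{equation}\label{eq:zeta}
(1+\zeta)E(x^\circ)<L^*(x^\circ),\qquad \zeta\bigl(L(0)-L(X)\bigr)\le\eta\ \text{ for every visible line }L .
\end{equation}
Take $N=\Theta(k)$ such that all these sizes are integers and $\zeta^2N\ge k(\tau+1)$. Take a prime field of size between $\tau N/\rho$ and $2\tau N/\rho$. The construction takes polynomial time.

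Call a pair $(S,\al)$ with $\al=1-x/X$ \emph{safe} if $u_a(S,\al)\ge\theta E(x)$.

\begin{claim}\label{cl:psi2}
If $\psi_2$ is satisfiable, then every $(a,b)$-solution is safe.
\end{claim}

\begin{proof}
The sets $\Gamma_\sigma(Z_j)$ show that $U(\al)\ge E(x)/\rho$. Hence $aU(\al)\ge\theta E(x)$.
\end{proof}

\begin{claim}\label{cl:psi1}
If $\psi_1$ is satisfiable and $\psi_2$ is not, then no safe pair with a public set is an $(a,b)$-solution.
\end{claim}

\begin{proof}
Let $\sigma$ satisfy $\psi_1$. We show that $\Gamma_\sigma(Z^*)$ is a best response at $x^\circ$. A public set gives the agent at most $(1+\zeta)E(x^\circ)<L^*(x^\circ)$. Since $\lambda\ge1-\rho$, we have $d_s(r)\le v$, so $L_2(x^\circ)\ge0$. Also $L_1(x^\circ)\ge0$. Therefore no subset of any $\Gamma_{\sigma'}(Z^*)$ gives the agent more than $L^*(x^\circ)$. There are no other feasible sets. It follows that $\OPT\ge x^\circ m/\rho$, and by~\eqref{eq:xcirc},
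\[
b\cdot\OPT>1+4\eta H^2 .
\]

Now let $S=S_0\cup R$ be public and let $(S,\al)$ be safe. The set $R$ gives the agent at most $\zeta E(x)$, and by~\eqref{eq:zeta} it gives the principal at most $\eta$. Suppose $S_0\neq\emptyset$, and let $L$ be the line of its type. Then
\[
\frac{|S_0|}{N}\,L(x)\ge(\theta-\zeta)E(x)\ge(\theta-\eta)E(x)\ge0,
\]
so $L(x)\ge(\theta-\eta)E(x)$. By Lemma~\ref{lem:lines}, $S_0$ gives the principal at most $1+3\eta H^2$. In all cases $u_p(S,\al)\le1+4\eta H^2<b\cdot\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The first part is Lemma~\ref{lem:class}. For the second part, first let $a<\rho$ and $b>\beta(\rho,a)$. Suppose that a polynomial-time algorithm computes $(a,b)$-solutions on $\cC_\rho$. Given $\psi_1$ and $\psi_2$, run it on the instance above, and use its output $(S,\al)$ to select one formula:
\begin{itemize}
\item if $S$ is not public, decode an assignment by Lemma~\ref{lem:class} and select a formula that it satisfies;
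\item if $S$ is public and $(S,\al)$ is safe, select $\psi_2$;
\item otherwise, select $\psi_1$.
\end{itemize}
By Claims~\ref{cl:psi2} and~\ref{cl:psi1}, if exactly one formula is satisfiable then it is selected. So the selected formula is satisfiable whenever one of the two is.

As in~\cite{Selman}, this solves SAT. Given a formula, set its first variable to $0$ and to $1$, keep the selected restriction, and repeat. If the formula is satisfiable, the process ends at a satisfying assignment. Hence $\pnp$.

Finally let $a\ge\rho$ and $b>0$. By Lemma~\ref{lem:M}(b), $\beta(\rho,a')\le(\rho-a')/(1-\rho)$ for $a'<\rho$. This is less than $b$ when $a'$ is close to $\rho$. Every $(a,b)$-solution is an $(a',b)$-solution, so the previous case applies.
\end{proof}

\begin{remark}\label{rem:oracle}
A randomized algorithm with success probability $2/3$ would give $\mathsf{NP}\subseteq\mathsf{BPP}$, by taking a majority of independent selections. For black-box reductions no complexity assumption is needed. The algorithms of Lemma~\ref{lem:class} and the selection rule use the formulas only by evaluating them, so we may replace the formulas by oracle predicates on $\{0,1\}^k$. Deciding which of two predicates holds the only satisfying assignment takes $\Omega(2^k)$ evaluations. Hence no reduction that makes polynomially many calls to $\alg$ and to a feasibility oracle can beat $\beta$, whatever its running time.
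\end{remark}

\section{Equal Guarantees and Approximation Schemes}\label{sec:gamma}

We begin with an estimate of $\Mb$ for small $K$.

\begin{lemma}\label{lem:asym}
If $K\le1$, then $\Mb\le1+\frac{K^2}{4(2-K)^2}$. If in addition $K\ge2(1-\theta)$, then $\Mb\ge1+\frac{(K-2(1-\theta))^2}{16}$.
\end{lemma}

\begin{proof}
Put $y=1-\theta t\in[1-\theta,1]$. Then $1-t\le y$ and $1+t\ge2-y$. If $y\ge K$, then $\Phi(t)\le1$. If $y<K$, then
\[
\Phi(t)-1\le\frac{y(K-y)}{(2-K)^2}\le\frac{K^2}{4(2-K)^2}.
\]
For the lower bound, choose $t$ with $y=K/2$. Then $1-t\ge K/2-(1-\theta)\ge 0$ and $\Phi(t)-1\ge(1-t)^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Fix $\rho$. The function $\Mb$ is continuous and nondecreasing in $\theta$. It is bounded as $\theta\to0$, and it is at least $K$, which tends to infinity as $\theta\to1$. So $\theta\Mb$ is strictly increasing and equals $1$ at a unique point $\theta_0$.

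We claim that $M=\Mb$ at $\theta=\theta_0$. Let $t$ maximize $\Phi$, so that $\Phi(t)=1/\theta>1$ and $t<1$. If $t=0$, then $\Mb=K\le M$. Otherwise put $h=K/(1-\theta t)-1>0$. The derivative of $\log(\Phi-1)$ vanishes at $t$, which gives
\[
\frac{h}{h+1}=\frac{\theta(1-t^2)}{4(1-\theta t)}\le\frac{1+t}{4}.
\]
Hence $h\le(1+t)/(3-t)\le(1+t)/2$, and
\[
1-\theta\le\frac1\theta-1=h\Bigl(\frac{1-t}{1+t}\Bigr)^2\le\frac{1-t}{2}.
\]
Now Lemma~\ref{lem:M}(d) gives $\Mb=\Phi(t)\le M$, which proves the claim.

The feasible region of~\eqref{eq:M} grows with $\theta$, so $\theta M$ is also strictly increasing. Thus $\theta M\le1$ exactly when $\theta\le\theta_0$. The inequality $\beta(\rho,\theta\rho)\ge\theta\rho$ is equivalent to $\theta M\le1$. Therefore $\gamma(\rho)=\rho\theta_0$.

If $\rho\le3/4$, take $\theta=1/(2-\rho)\le4/5$. Then $K=1/\theta\ge4/(4-\theta)$, so Lemma~\ref{lem:M}(c) gives $\theta\Mb=1$. Hence $\gamma(\rho)=\rho/(2-\rho)$.

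Finally, let $\rho=1-\delta$ and $\theta=1-\kappa\delta^{2/3}$ for a constant $\kappa>0$. Then $K=\delta^{1/3}/\kappa$, and as $\delta\to0$ Lemma~\ref{lem:asym} gives
\[
\theta\Mb=1+\Bigl(\frac{1}{16\kappa^2}-\kappa+o(1)\Bigr)\delta^{2/3}.
\]
The coefficient changes sign at $\kappa=16^{-1/3}$. So $1-\theta_0=(1+o(1))(\delta/4)^{2/3}$. Multiplying $\theta_0$ by $1-\delta$ affects only the lower-order term.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:schemes}]
Given $\eps\in(0,1)$, run the scheme for Problem~\ref{prob:opt} with a rational error $\delta\in[\eps^{3/2}/4,\,\eps^{3/2}/2]$. Put $\rho=1-\delta$, $\theta=1-\eps/2$ and $a=\theta\rho\ge1-\eps$. Then $K\le\sqrt\eps$, so $M\le\Mb\le1+\eps/4$ by Lemma~\ref{lem:asym}. Hence $\beta(\rho,a)\ge1-\eps$. Theorem~\ref{thm:alg} gives a $(1-2\eps,1-2\eps)$-solution, and the number of calls is polynomial in the input size and $1/\eps$. This preserves each of the three kinds of scheme.

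Conversely, given weights $w$, set $p=w$ and $c=0$. Then $\OPT=\max_{S\in\cF}w(S)$, and the set in any $(1-\eps,1-\eps)$-solution has weight at least $(1-\eps)\OPT$.
\end{proof}

\section{Arbitrary Rewards and Costs}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Algorithm.} Run Algorithm~\ref{alg:main} with the single pool that Lemma~\ref{lem:pool} gives for $\cF$. Inequality~\eqref{eq:IC}, Claim~\ref{cl:line} and Lemma~\ref{lem:env} use neither additivity nor downward closure. With $\mu=1-\theta t$ we obtain
\[
v+s\mu\ge E(1-\mu)\ge\rho'(v+r_{S^*}\mu),\qquad s+\frac{(1-\rho)v}{\mu}=\Phi(t)\le\Mb .
\]
So~\eqref{eq:final} holds with $\Mb$ in place of $M$, and the guarantee follows.

\emph{Hardness.} Let $b>\bb(\rho,a)$. If $\Mb=M$, choose $(s,r,\lambda)$ as in Section~\ref{sec:lines}. Otherwise, by parts (b) and (d) of Lemma~\ref{lem:M}, a maximizer $t$ of $\Phi$ has $t<1$ and $0<\lambda_t<1-\rho$. The triple $(s_t,r_t,\lambda_t)$ has value $\Mb$ by~\eqref{eq:id2}, and it meets the first constraint of~\eqref{eq:M} with equality by Lemma~\ref{lem:M}(a) and~\eqref{eq:id1}. Perturb it as before to a rational triple with $s>0$, $\lambda\in(0,1)$ and value above $\rho/b$. The rest of Section~\ref{sec:lines} does not use the bound $\lambda\ge1-\rho$, so it applies unchanged.

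Given $\psi_1,\psi_2$ on $k$ variables, take $k+O(1)$ actions and let every set be feasible. Encode the following labels as distinct nonempty sets, and give each set the reward and cost of the indicated line:
\begin{itemize}
\item each visible line $L$, with the line $L$;
\item each pair $(\sigma,*)$, with the line $L^*$ if $\sigma$ satisfies $\psi_1$;
\item each pair $(\sigma,L)$ with $L$ visible, with the line $L/\rho$ if $\sigma$ satisfies $\psi_2$.
\end{itemize}
In all other cases the reward and cost are zero. Call a set public unless it is of the second or third kind and its assignment satisfies the relevant formula. The values can be scaled to integers bounded by a constant, and they are computable in polynomial time.

Every line is at most $E/\rho$ on $[0,X]$, so returning the best visible line is a $\rho$-response oracle. Claim~\ref{cl:psi2} holds by the sets $(\sigma,L)$. Claim~\ref{cl:psi1} holds because $L^*(x^\circ)>E(x^\circ)$ makes $(\sigma,*)$ a best response at $x^\circ$, while Lemma~\ref{lem:lines} bounds the principal's utility from every safe public pair. The selection argument in the proof of Theorem~\ref{thm:hard} now gives $\pnp$.
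\end{proof}

\section{Discussion}\label{sec:disc}

We have determined the worst-case loss in passing from an approximation algorithm to a single-agent contract, for every approximation factor and every level of incentive compatibility. A black-box reduction attains this loss up to an arbitrarily small error. Three questions remain open here.
\begin{itemize}
\item The class $\cC_\rho$ was designed to be hard. Does some natural packing problem have a strictly worse approximation threshold under a contract than without one?
\item Our number of calls depends on the bit length of the input. Can the guarantee of Theorem~\ref{thm:general} be obtained with a number of queries that is independent of the numerical values, for the reward and cost classes where this is known with exact responses~\cite{DEFK25,DLL}?
\item We have not treated the multi-agent model of~\cite{DSST}. What is the exact loss there?
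\end{itemize}

\appendix

\section{Missing Proof from Section~\ref{sec:prelim}}\label{app:M}

\begin{proof}[Proof of Lemma~\ref{lem:M}]
(a) Write $s=s_t$. For $s\le r\le1$ we have $d_s(r)=r-s$, and the inequality is clear. For $r\ge1$, the identities $s=tr_t^2$ and $s(1+t)=2tr_t$ give
\[
d_s(r)-(1-\theta t)(r-s)=\frac{\theta}{r}\bigl(tr^2-s(1+t)r+s\bigr)=\frac{\theta t\,(r-r_t)^2}{r}.
\]
This is nonnegative, and it vanishes at $r=r_t\ge1$.

(b) The triple $(s,r,\lambda)=(1,1,1)$ is feasible and has value $1$. If $K\ge1$, the triple $(0,K,1)$ is feasible and has value $K$. For the upper bound, take any feasible triple and write $s=s_t$. By (a),
\[
\lambda(r-s)\le\frac{\lambda d_s(r)}{1-\theta t}\le\frac{K(1-s)}{1-\theta t}.
\]
By~\eqref{eq:id2}, the value of the triple is at most $\Phi(t)$.

(c) If $K\le1-\theta$, then $\Phi\le1$ by~\eqref{eq:Mbar}, and (b) gives $M=\Mb=1$. For the second statement, \eqref{eq:id2} gives
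\[
K-\Phi(t)=\frac{t}{(1+t)^2(1-\theta t)}\Bigl[\,4K-K\theta(1+t)^2-4(1-\theta t)\Bigr].
\]
The bracket is concave in $t$. It equals $K(4-\theta)-4$ at $t=0$ and $4(1-\theta)(K-1)$ at $t=1$. Both values are nonnegative when $K\ge4/(4-\theta)$. So $\Phi\le K$, and (b) gives $M=\Mb=K$.

(d) The two forms of the hypothesis are equivalent because $1-\rho=K(1-\theta)$. By (a) and~\eqref{eq:id1}, we have $\lambda_td_{s_t}(r_t)=K(1-s_t)$. If $\lambda_t\le1$, the triple $(s_t,r_t,\lambda_t)$ is therefore feasible, and by~\eqref{eq:id2} its value is $\Phi(t)$. If $\lambda_t>1$, then $K>2$ because $1-t\le1-\theta t$. In that case (c) gives $\Phi(t)\le\Mb=M$.
\end{proof}

\end{document}
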